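\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\newcommand{\Modl}{{\operatorname{\mathsf{--Mod}}}}
\newcommand{\Modr}{{\operatorname{\mathsf{Mod--}}}}
\newcommand{\Discr}{{\operatorname{\mathsf{Discr--}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\sop}{{\mathsf{op}}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fP}{\mathfrak P}
\newcommand{\C}{\mathcal C}

\theoremstyle{plain}
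\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title[Grothendieck categories of discrete modules]
{Grothendieck categories of discrete modules \\ over topological rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every locally coherent Grothendieck category, and more
generally every Grothendieck category with generators of type
$\FP_\infty$, is the category of discrete modules over a topological
ring. The ring can be chosen so that the inclusion of the discrete
modules into all modules preserves the Ext groups and the contramodule
forgetful functor is fully faithful. For generators of type $\FP_n$
with $n$ finite, a topological ring exists whenever the category has
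weight at most $\aleph_n$, and a faithful, exact, coproduct-preserving
functor to abelian groups exists whenever the weight is at most
$\aleph_{n+1}$. Both bounds are sharp for every~$n$. In particular,
there is a nonzero locally finitely presentable Grothendieck category
on which all exact, coproduct-preserving functors to abelian groups
vanish.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\fR$ be a topological ring in which open right ideals form a base
of neighborhoods of zero. The discrete right $\fR$-modules form a
Grothendieck category $\Discr\fR$, and many familiar categories arise
in this way. Comodules over a coalgebra $\C$ over a field are the
discrete modules over~$\C^*$. Right modules over a small preadditive
category $\sE$ are the discrete modules over a ring of row-finite
matrices. Such a presentation turns objects into modules, and it
supplies a second abelian category, that of left $\fR$-contramodules.

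In~\cite{Plf}, Positselski compares these two examples when $\C$ is
built from a locally finite category~$\sE$. Under a finiteness
assumption on $\sE$, he shows that the comodules are closed under
extensions among the modules, and that the forgetful functor from
contramodules to modules is fully faithful. In this paper we start from
an abstract Grothendieck category $\sA$. We ask whether there is
\emph{any} topological ring with $\sA\simeq\Discr\fR$, and whether it
can be chosen to have these two properties. The categories $\Discr\fR$
are precisely the full subcategories of module categories closed under
subobjects, quotients, and coproducts, that is, Wisbauer's categories
$\sigma[M]$ \cite{Wis,PW}. So we are asking for a counterpart of the
Gabriel--Popescu theorem with a subcategory in place of a quotient
category.

There are two necessary conditions. The category $\sA$ must be locally
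finitely generated. It must also have a \emph{fiber functor}, by which
we mean a faithful, exact, coproduct-preserving functor $\sA\rarrow\Ab$.
The Freyd--Mitchell theorem does not provide one, as it concerns small
categories and finite coproducts.

Our first result, Theorem~\ref{fp-infinity-theorem}, applies to all
Grothendieck categories with a set of generators of type $\FP_\infty$.
These include all locally Noetherian and all locally coherent
categories. Any such category is equivalent to $\Discr\fR$ for a ring
$\fR$ such that the inclusion $\Discr\fR\rarrow\Modr\fR$ induces
isomorphisms on all the Ext groups and the forgetful functor
$\fR\Contra\rarrow\fR\Modl$ is fully faithful. In particular, $\sA$ is a
localizing subcategory of a module category.

For generators of type $\FP_n$ with $n$ finite, the answer depends on
the \emph{weight} of $\sA$, which is the number of morphisms between
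the generators. Our main result, Theorem~\ref{main-theorem}, determines
this dependence. \emph{All such categories of weight at most $\kappa$
are categories of discrete modules if and only if $\kappa\le\aleph_n$.
They all have fiber functors if and only if $\kappa\le\aleph_{n+1}$.}
No set-theoretic assumptions beyond ZFC are used.

For example, $n=1$ is the case of locally finitely presentable
Grothendieck categories. Up to weight $\aleph_1$, each of them is a
category of discrete modules. In weight $\aleph_2$ there is always a
fiber functor, but there may be no topological ring. In weight
$\aleph_3$ there is a nonzero category of this kind with no nonzero
exact, coproduct-preserving functor to abelian groups. It therefore has
no such functor to any category of modules, of comodules over a
coalgebra, or of sheaves of modules on a ringed space.

Earlier reconstruction theorems assume chain conditions. Locally finite
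categories were treated by Gabriel~\cite{Gab} and Takeuchi~\cite{Tak}.
For locally coherent categories that are also locally coperfect, the
result goes back to Roos~\cite{Roo}; see~\cite[Section~13]{PS2}. The
existence of a fiber functor on a locally coherent category is the
well-known additive analogue of Deligne's theorem on points of coherent
toposes. Marqu\`es~\cite{Mar} found a locally finitely presentable topos
without points, disproving a conjecture discussed in~\cite{DR}, and
Rogers~\cite{Rog} studied the nonadditive analogue of $\Discr\fR$.
R\r u\v zi\v cka, T\r uma, and Wehrung~\cite{RTW} constructed a
distributive algebraic lattice with $\aleph_2$ compact elements which is
not a submodule lattice. Sheaves of vector spaces on its spectrum give a
locally finitely generated category not of the form $\Discr\fR$. Our use
of Kuratowski's free set theorem is borrowed from their work. Our
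induction on $\aleph_m$ follows the pattern of the results of Goblot and
Mitchell~\cite{Mit} on derived inverse limits, and of Shelah's higher
amalgamation arguments in model theory.

The positive results are proved in
Sections~\ref{lex-secn}--\ref{fiber-secn}. We build a fiber functor as a
union of representable functors and take its endomorphism ring. The
counterexamples occupy Sections~\ref{cocycle-secn}
and~\ref{counterexample-secn}. They are categories of torsion modules
over inverse systems of square-zero extensions of polynomial rings. A
$1$-cocycle in the transition maps obstructs the topological ring, and a
twist by a $2$-cocycle obstructs the fiber functor.

\section{Preliminaries on Topological Rings and Finiteness Conditions}

\emph{Topological rings} are assumed to be complete and separated, with
a base of neighborhoods of zero consisting of open right ideals. A right
$\fR$-module is \emph{discrete} if all its elements have open
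annihilators. A family $(r_j)$ in $\fR$ \emph{converges to zero} if each
neighborhood of zero contains $r_j$ for all but finitely many~$j$. A
\emph{left $\fR$-contramodule} $\fP$ is a left $\fR$-module in which sums
$\sum_jr_jp_j$ are defined for all such families and all $p_j\in\fP$.
These operations extend the finite sums and satisfy
$$
 \sum\nolimits_ir_i\Bigl(\sum\nolimits_jr_{ij}p_j\Bigr)
 =\sum\nolimits_j\Bigl(\sum\nolimits_ir_ir_{ij}\Bigr)p_j.
$$
We refer to~\cite[Section~6]{PS1} for the details.

Let $\sA$ be a Grothendieck category. A direct system in $\sA$, indexed
by a directed poset, is called \emph{null} if its direct limit is zero.

\begin{defn}
Let $0\le n\le\infty$. An object $X\in\sA$ is \emph{of type $\FP_n$} if
$$
 \varinjlim\nolimits_j\Ext^i_\sA(X,M_j)=0
$$
for all null systems $(M_j)$ and all integers $0\le i\le n$. The
category $\sA$ is \emph{locally of type $\FP_n$} if it has a set of
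generators of type $\FP_n$.
\end{defn}

This form of the definition is modeled on the Bieri--Eckmann criterion.
Part~(a) below says that it agrees with the one in~\cite{BGP}.

\begin{lem} \label{fp-lemma}
\textup{(a)} An object $X$ is of type $\FP_0$ if and only if it is
finitely generated. For $n\ge1$, it is of type $\FP_n$ if and only if
$\Ext^i_\sA(X,{-})$ preserves direct limits for all $i<n$. \par
\textup{(b)} Let $0\to X'\to X\to X''\to0$ be exact. If $X'$ and $X''$
are of type $\FP_n$, then so is~$X$. If $X$ is of type $\FP_{n+1}$ and
$X'$ is of type $\FP_n$, then $X''$ is of type $\FP_{n+1}$. If $X$ and
$X''$ are of type $\FP_\infty$, then so is~$X'$.
\end{lem}

\begin{proof}
If $X$ is of type $\FP_0$ and is a directed union of subobjects $X_j$,
then the null system $(X/X_j)$ shows that $X=X_j$ for some~$j$.
Conversely, given a morphism $X\to M_j$ into a null system, the kernels
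of the compositions $X\to M_{j'}$ have union~$X$. If $X$ is finitely
generated, one of them equals~$X$.

Let $n\ge1$. The map from a direct system to the constant system on its
limit has null kernel and cokernel, which proves the ``only if''. For
the ``if'', only $i=n$ needs attention. Embed a null system $(M_j)$
functorially into a system of injective objects $(I_j)$, and use the
exact sequences
$\Ext^{n-1}(X,I_j)\to\Ext^{n-1}(X,I_j/M_j)\to\Ext^n(X,M_j)\to0$.
Part~(b) follows from the long exact sequence of Ext.
\end{proof}

In a locally coherent category, all finitely presentable objects are of
type $\FP_\infty$ (see~\cite{BGP}).

\begin{defn}
The \emph{weight} of a locally finitely generated Grothendieck category
is the least infinite cardinal $\kappa$ for which there is a set of
finitely generated generators spanning a full subcategory with at most
$\kappa$ morphisms.
\end{defn}

In a category of weight $\kappa$ there are at most $\kappa$ morphisms
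between any two finitely generated objects $X$ and~$Y$. Indeed, fix
epimorphisms $G\to X$ and $G'\to Y$ from finite sums of the generators.
Any morphism $X\to Y$ is covered, and hence determined, by a diagram
$G\twoheadleftarrow G''\to G'$ of such sums. Consequently, if the
category is locally of type $\FP_n$, then it has a set of generators of
type $\FP_n$ with at most $\kappa$ morphisms.

\section{Left Exact Functors} \label{lex-secn}

In Sections~\ref{lex-secn}--\ref{fiber-secn}, the category $\sA$ is
locally of type $\FP_n$, and $\sS$ is a set of generators of type
$\FP_n$ closed under finite direct sums. Let $\sA_0\subset\sA$ be the
Serre subcategory generated by the finitely generated objects. It is
essentially small. Notice that its objects need \emph{not} be finitely
generated.

Let $\sL=\operatorname{Ind}(\sA_0^\sop)$ be the category of left exact
functors $\sA_0\to\Ab$. We use the following standard facts
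\cite[Section~8.6]{KS}. The category $\sL$ is Grothendieck. The
contravariant functor $X\mapsto h_X=\Hom(X,{-})$ from $\sA_0$ to $\sL$
is exact and fully faithful. The \emph{representable} objects $h_X$ are
finitely presentable in $\sL$, and they are closed under kernels,
cokernels, and extensions. Every object of $\sL$ is a direct limit of
representable objects, and every short exact sequence is a direct limit
of short exact sequences of representable objects.

An object $V=\varinjlim_{j\in J}h_{X_j}$ extends to a functor on $\sA$
by the rule $V(M)=\varinjlim_j\Hom_\sA(X_j,M)$. The functor
$V\mapsto V(M)$ is left exact, and it is exact when $M$ is injective.
For an infinite cardinal $\lambda$, we say that $V$ has \emph{size at
most $\lambda$} if one can choose $|J|\le\lambda$. Such objects are
closed under extensions and colimits of diagrams of cardinality at
most~$\lambda$.

\begin{rem} \label{pushout-remark}
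Any extension $0\to V\to V^+\to h_L\to0$ is the pushout of an extension
$0\to h_U\to h_T\to h_L\to0$ along a morphism $h_U\to V$. To see this,
choose $h_T\to V^+$ whose composition with $V^+\to h_L$ is an
epimorphism. Enlarging $T$, we can make any given morphism $h_X\to V^+$
factor through~$h_T$.
\end{rem}

\begin{defn}
An object $h_X$ is \emph{bounded} if $X$ is finitely generated in~$\sA$.
An object $V\in\sL$ is called
\begin{itemize}
\item \emph{strict} if all its finitely generated subobjects are
representable;
\item \emph{tame} if all its finitely generated subobjects are bounded;
\item \emph{cellular} if it is a transfinite extension of representable
objects, that is, the union of a continuous well-ordered chain of
subobjects which starts with $0$ and has representable successive
quotients;
\item \emph{$\sS$-flat} if every morphism $h_X\to V$ factors through
$h_S$ for some $S\in\sS$.
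\end{itemize}
\end{defn}

A finitely generated subobject of $h_X$ has the form $h_{X'}$, where
$X'$ is a quotient of~$X$. So representable objects are strict, and
bounded objects are tame.

\begin{lem} \label{closure-lemma}
\textup{(a)} The classes of strict objects and of tame objects are closed
under subobjects, extensions, and directed unions. Hence they are closed
under transfinite extensions. \par
\textup{(b)} Cellular objects are strict. Strict objects of countable
size are cellular. \par
\textup{(c)} The quotient of a cellular object by a representable
subobject is cellular.
\end{lem}

\begin{proof}
In~(a), only extensions need an argument. Let $V'\subset V$ with $V'$ and
$V/V'$ strict, and let $U\subset V$ be finitely generated. The image of
$U$ in $V/V'$ is representable, hence finitely presentable. So
$U\cap V'$ is finitely generated, hence representable. Thus $U$ is
representable. The tame case is the same, as finitely generated objects
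of $\sA$ are closed under extensions.

The first assertion of~(b) follows from~(a). A strict object of
countable size is the union of an increasing sequence of representable
subobjects, which proves the second one.

In~(c), let $(V_\beta)$ be the given filtration of $V$, and let
$U\subset V$ be representable. The object $V/V_\beta$ is cellular, hence
strict, so $U\cap V_\beta$ is representable. The successive quotients of
the induced filtration of $V/U$ are the cokernels of the maps
$U\cap V_{\beta+1}\to V_{\beta+1}/V_\beta$.
\end{proof}

\begin{defn}
A \emph{task} in $V\in\sL$ consists of a morphism $h_X\to V$ and an
epimorphism $B\to X$ in~$\sA_0$. It is an \emph{$\sS$-task} if
$B,X\in\sS$. A morphism $V\to W$ \emph{solves} the task if the
composition $h_X\to W$ extends along the monomorphism $h_X\to h_B$. An
object $W$ is \emph{exact} if its identity morphism solves all tasks
in~$W$; equivalently, if it is exact as a functor on~$\sA_0$.
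\end{defn}

Direct sums of exact objects are exact. A tame exact object is
$\sS$-flat, because every finitely generated object of $\sA$ is a
quotient of an object of~$\sS$.

\begin{lem} \label{exact-lemma}
\textup{(a)} If $W$ is exact and $V^+/V$ is cellular, then any morphism
$V\to W$ extends to~$V^+$. \par
\textup{(b)} Let $W$ be $\sS$-flat, and assume that all $\sS$-tasks in $W$
are solved in~$W$. Then the functor $W\colon\sA\to\Ab$ is exact and
preserves coproducts. If $W$ contains a copy of $h_S$ for every
$S\in\sS$, then it is a fiber functor.
\end{lem}

\begin{proof}
Part~(a) is Eklof's lemma: use transfinite induction, with
Remark~\ref{pushout-remark} at the successor steps.

In~(b), any element of $W(M)$ is the image of some $w\in W(S)$ under a
morphism $S\to M$ with $S\in\sS$. As $S$ is finitely generated, it
follows that $W$ preserves coproducts. Given an epimorphism $N\to M$,
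there is a morphism $S'\to N\times_MS$ with $S'\in\sS$ such that
$S'\to S$ is an epimorphism. Then $w$ lifts to $W(S')$, so
$W(N)\to W(M)$ is surjective. Finally, if $h_S\subset W$, then
$\Hom_\sA(S,M)\subset W(M)$. So under the last assumption $W(M)\ne0$ for
all $M\ne0$.
\end{proof}

\section{Reconstruction of the Topological Ring}

\begin{constr}
Let $W\in\sL$ be tame, and put $\fR=\End_\sL(W)^\sop$. For a bounded
subobject $V\subset W$, let $\fI_V\subset\fR$ be the right ideal of all
endomorphisms vanishing on~$V$. These ideals form a base of a ring
topology, since the image of $V$ under an endomorphism is again bounded.
The topology is complete and separated, because
$\Hom(W,W)=\varprojlim_V\Hom(V,W)$. The ring $\fR$ acts on the right on
$W(M)$ for every $M\in\sA$. This action is discrete, since $\fI_V$
annihilates $V(M)$.
\end{constr}

\begin{prop} \label{reconstruction}
Let $W$ be tame, cellular, and exact, and assume that it contains a copy
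of $h_S$ for every $S\in\sS$. Then $W\colon\sA\rarrow\Discr\fR$ is an
equivalence of categories.
\end{prop}

\begin{proof}
By Lemma~\ref{exact-lemma}(b), $W$ is a fiber functor. Let
$V=h_X\subset W$ be bounded, and let $v\in W(X)=\Hom(h_X,W)$ be the
inclusion. By Lemmas~\ref{closure-lemma}(c) and~\ref{exact-lemma}(a),
every morphism $V\to W$ extends to~$W$. Thus
\begin{equation} \label{cyclic}
 W(X)=v\fR\simeq\fR/\fI_V.
\end{equation}
Any element $m\in W(M)$ has the form $W(f)(v)$ for some such $V$ and some
$f\colon X\to M$. By~\eqref{cyclic}, we have $m\fR=W(\im f)$. Since $W$
preserves sums of subobjects, every submodule of $W(M)$ is equal to
$W(M')$ for a subobject $M'\subset M$.

Apply this to the graph of a module map $W(M)\to W(N)$. We obtain a
subobject $G\subset M\oplus N$ such that $W(G)\to W(M)$ is bijective.
Then $G\to M$ is an isomorphism, and the module map comes from the
morphism $M\simeq G\to N$. So $W$ is fully faithful. Every discrete
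module is the cokernel of a map between direct sums of
modules~\eqref{cyclic}. Hence $W$ is essentially surjective.
\end{proof}

The hypotheses of Proposition~\ref{reconstruction} are preserved when
$W$ is replaced by a direct sum of its copies. This is enough to control
the contramodules. The device of enlarging an object in this way comes
from~\cite[Section~6]{PS1}; we include the short argument.

\begin{prop} \label{contra-ff}
Let $W$ be a tame object of size at most $\kappa$ with
$W\simeq W^{(\kappa)}$. Then the forgetful functor
$\fR\Contra\rarrow\fR\Modl$ is fully faithful.
\end{prop}

\begin{proof}
Let $a_j,b_j\in\fR$, $j\in\kappa$, be the inclusions and projections of
the summands. Then $a_jb_l=\delta_{jl}$, the family $(b_j)$ converges to
zero, and $\sum_jb_ja_j=1$. For any family $(p_j)$ in a contramodule, it
follows that $p=\sum_jb_jp_j$ is the unique solution of the equations
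$a_jp=p_j$. So every $\fR$-linear map between contramodules preserves
these particular sums.

The topology has a base of cardinality at most $\kappa$, so a family
converging to zero has at most $\kappa$ nonzero members. Given such a
family $(r_j)_{j\in\kappa}$, put $r=\sum_jr_ja_j$. Then $rb_j=r_j$, and
$\sum_jr_jp_j=r\sum_jb_jp_j$. Hence all the infinite sums are preserved.
\end{proof}

\section{Categories Locally of Type $\FP_\infty$}

\begin{thm} \label{fp-infinity-theorem}
Let $\sA$ be a Grothendieck category locally of type $\FP_\infty$. Then
there is a topological ring $\fR$ such that \par
\textup{(a)} $\sA$ is equivalent to $\Discr\fR$; \par
\textup{(b)} the forgetful functor $\fR\Contra\rarrow\fR\Modl$ is fully
faithful; \par
\textup{(c)} the inclusion $\Discr\fR\rarrow\Modr\fR$ induces
isomorphisms on $\Ext^i$ for all $i\ge0$. In particular, $\Discr\fR$ is
closed under extensions in $\Modr\fR$.
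\end{thm}

\begin{proof}
Let $\sS$ consist of representatives of all the objects of type
$\FP_\infty$. Call an object of $\sL$ \emph{$\sS$-cellular} if it is a
transfinite extension of objects $h_S$ with $S\in\sS$. Such objects are
tame by Lemma~\ref{closure-lemma}(a). They are also $\sS$-flat, by
transfinite induction. Indeed, suppose that $V$ is $\sS$-flat and
$L\in\sS$ in Remark~\ref{pushout-remark}. Then we can replace $U$ by an
object of $\sS$, after which $T$ is of type $\FP_\infty$ by
Lemma~\ref{fp-lemma}(b).

By the same lemma, an epimorphism $S'\to S$ in $\sS$ has its kernel $K$
in~$\sS$. So an $\sS$-task in $V$ is solved by a pushout $V\subset V^+$
with $V^+/V\simeq h_K$. The small object argument now gives, for every
$S\in\sS$, an embedding $h_S\subset W_S$ with $\sS$-cellular cokernel
such that all $\sS$-tasks in $W_S$ are solved. By
Lemma~\ref{exact-lemma}(b), $W_S$ is exact.

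Choose an infinite cardinal $\kappa$ bounding the cardinality of $\sS$
and the lengths of the filtrations of all the~$W_S$. Put
$$
 W=\Bigl(\bigoplus\nolimits_{S\in\sS}W_S\Bigr)^{(\kappa)}.
$$
Propositions~\ref{reconstruction} and~\ref{contra-ff} give (a) and~(b).

Let $\mathcal K$ be the class of $\sS$-cellular objects having a
filtration with at most $\kappa$ steps. We claim that any
$V\in\mathcal K$ embeds into $W$ with cokernel in~$\mathcal K$. Let
$V_{\beta+1}/V_\beta=h_{S_\beta}$. We construct compatible maps
$V_\beta\to\bigoplus_{\gamma<\beta}W_{S_\gamma}$ by induction. At a
successor step, extend the given map to $V_{\beta+1}$ by
Lemma~\ref{exact-lemma}(a), and take
$V_{\beta+1}\to h_{S_\beta}\to W_{S_\beta}$ as the new component. The
resulting map is a monomorphism, and its cokernel is a transfinite
extension of the objects $W_{S_\beta}/h_{S_\beta}$. Since
$W\oplus\bigoplus_\beta W_{S_\beta}\simeq W$, the claim follows.

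Thus for every $S\in\sS$ there is an exact sequence
\begin{equation} \label{coresolution}
 0\rarrow h_S\rarrow W\rarrow W\rarrow W\rarrow\dotsb
\end{equation}
with all the images in~$\mathcal K$. By Lemma~\ref{exact-lemma}(a), the
functor $\Hom({-},W)$ takes it to a free resolution of the $\fR$-module
$W(S)$. Therefore the groups $\Ext^*_\fR(W(S),W(M))$ are computed by the
complex $W(M)\to W(M)\to\dotsb$ obtained by
evaluating~\eqref{coresolution} at~$M$.

Let $M\in\sA$ be injective. Then evaluation at $M$ is exact, so
$\Ext^i_\fR(W(S),W(M))=0$ for $i>0$. For any $X\in\sA$, choose an exact
sequence $0\to X'\to G\to X\to0$, where $G$ is a coproduct of objects
of~$\sS$. By full faithfulness, $\Ext^1_\fR(W(X),W(M))$ is the cokernel
of $\Hom_\sA(G,M)\to\Hom_\sA(X',M)$, which is zero. Dimension shifting
gives $\Ext^i_\fR(W(X),W(M))=0$ for all $i>0$. So injective resolutions
in $\sA$ compute the Ext groups in both categories, proving~(c).
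\end{proof}

\begin{rem}
The category $\fR\Contra$ obtained in this proof depends only on~$\sA$.
Indeed, its projective objects form a category equivalent to that of the
direct summands of direct sums of copies of $W$
\cite[Sections~7 and~9]{PS1}. These are exactly the direct summands of
exact $\sS$-cellular objects, since the embedding
$V\to\bigoplus_\beta W_{S_\beta}$ splits when $V$ is exact.

If $\sA$ is the category of right comodules over a coalgebra $\C$, then
$\sL$ is the category of left comodules and $W$ is an injective
cogenerator. We recover the left $\C$-contramodules. If $\sA=\Modr\sE$,
one can take $W_S=h_P$ for an epimorphism $P\to S$ with $P$ finitely
generated projective. We recover the left $\sE$-modules.
\end{rem}

\section{Construction of Fiber Functors} \label{fiber-secn}

From now on $n$ is finite. The kernel of an epimorphism between objects
of type $\FP_n$ need not be of type $\FP_n$, so repeated pushouts can
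destroy tameness. We will restore it by passing to quotients. The
following definition records the vanishing needed for this.

\begin{defn}
For $X\in\sA_0$ and $i\ge0$, put
$$
 \tau^i(X)=\bigoplus\nolimits_L\,\varinjlim\nolimits_{C\subset L}
 \Ext^i_\sA(X,L/C),
$$
where $L$ ranges over a skeleton of $\sA_0$ and $C$ over the finitely
generated subobjects of~$L$. A morphism $h_X\to h_{X'}$ induces maps
$\tau^i(X)\to\tau^i(X')$. An object $V\in\sL$ is \emph{$m$-good} if every
morphism $h_X\to V$ factors through a morphism $h_X\to h_{X'}$ inducing
zero on $\tau^i$ for all $0\le i\le m$.
\end{defn}

Equivalently, for one or any presentation $V=\varinjlim h_{X_j}$, the
systems $(\tau^i(X_j))_j$ are zero in $\operatorname{Ind}(\Ab)$ for
$i\le m$.

\begin{lem} \label{good-lemma}
\textup{(a)} Tame objects are $0$-good, and $\sS$-flat objects are
$n$-good. Any morphism from a representable object to a $0$-good object
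factors through a bounded one. \par
\textup{(b)} Let $0\to V'\to V\to V''\to0$ be exact. If $V'$ and $V''$ are
$m$-good, then so is~$V$. If $V'$ is $(m+1)$-good and $V$ is $m$-good,
then $V''$ is $m$-good. \par
\textup{(c)} Let $\mu$ be an infinite cardinal. An $m$-good object of size
at most $\mu^+$ is the direct limit of a continuous direct system
$(V_\alpha)_{\alpha<\mu^+}$ of $m$-good objects of size at most $\mu$,
with $V_0=0$.
\end{lem}

\begin{proof}
The systems $(L/C)_C$ are null, so $\tau^i$ vanishes on objects of type
$\FP_i$. This gives the first assertions of~(a). Now suppose that
$X'\to X$ induces zero on~$\tau^0$. Considering the class of the identity
in $\varinjlim_C\Hom(X,X/C)$, we see that $X'\to X$ factors through a
finitely generated subobject $C\subset X$. So $h_X\to h_{X'}$ factors
through~$h_C$.

For~(b), write the sequence as a direct limit of short exact sequences of
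representable objects, and use the long exact sequence of the $\tau^i$ in
$\operatorname{Ind}(\Ab)$.

For~(c), let $V=\varinjlim_{j\in J}h_{X_j}$ with $|J|\le\mu^+$. For each
$j$ choose $j'\ge j$ such that $\tau^i(X_j)\to\tau^i(X_{j'})$ vanishes for
$i\le m$. Exhaust $J$ by a continuous chain of subsets of cardinality at
most $\mu$, starting with the empty one, such that the others are
directed and closed under $j\mapsto j'$. Take the direct limits over
these subsets.
\end{proof}

The next lemma is the main step of the construction.

\begin{lem} \label{one-task}
Let $Y\subset Z$ be objects of $\sL$ such that $Y$ is $1$-good and $Z/Y$
is tame of countable size. Then any task in $Z$ is solved by a
monomorphism $Z\to Z'$ such that $Z'/Y$ is tame of countable size.
\end{lem}

\begin{proof}
Let $Z_0$ be the pushout of $h_B\leftarrow h_X\to Z$. It solves the task,
and $Z_0/Z$ is representable. Write $Z_0/Y$ as the union of finitely
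generated subobjects $0=V_0\subset V_1\subset\dotsb$. We will construct
epimorphisms $Z_0\to Z_1\to\dotsb$ with the following properties:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the map $Z\to Z_i$ is a monomorphism with representable cokernel;
\item the image $F_i$ of $V_i$ in $Z_i/Y$ is bounded;
\item the map $F_i\to Z_{i+1}/Y$ is a monomorphism.
\end{enumerate}
Then $Z'=\varinjlim Z_i$ is as required, since $Z'/Y=\bigcup_iF_i$.

Suppose that $Z_i$ is constructed. By~(i) and
Lemma~\ref{closure-lemma}(a), the object $Z_i/Y$ is strict. So the image
of $V_{i+1}$ in it is a representable object~$h_L$. The intersection
$D=h_L\cap(Z/Y)$ is the kernel of $h_L\to Z_i/Z$, hence representable. It
is bounded because $Z/Y$ is tame. Thus $D$ and $F_i$ correspond to two
finitely generated quotients of~$L$. Any sufficiently large finitely
generated subobject $C\subset L$ maps onto both of them. For such $C$,
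the subobject $h_{L/C}\subset h_L$ satisfies
\begin{equation} \label{disjoint}
 h_{L/C}\cap(Z/Y)=0 \qquad\text{and}\qquad h_{L/C}\cap F_i=0.
\end{equation}

The preimage of $h_L$ in $Z_i$ is an extension of $h_L$ by~$Y$. By
Remark~\ref{pushout-remark}, it is induced by a morphism $h_U\to Y$ from
a class $\xi\in\Ext^1_\sA(U,L)$. Since $Y$ is $1$-good, we can change $U$
so that $\xi$ vanishes in $\varinjlim_C\Ext^1_\sA(U,L/C)$. Hence, for $C$
large enough, our extension splits over $h_{L/C}$. Choose such a $C$
satisfying~\eqref{disjoint}, and a subobject $N\subset Z_i$ mapping
isomorphically onto $h_{L/C}$. Put $Z_{i+1}=Z_i/N$. Then (i) and~(iii)
follow from~\eqref{disjoint}, while $F_{i+1}=h_L/h_{L/C}=h_C$ is bounded.
\end{proof}

\begin{prop} \label{induction}
Let $\eps\in\{0,1\}$, $0\le m\le n$, and $\lambda=\aleph_{m+\eps}$.
Suppose given an $(m+1)$-good object $Y$ of size at most $\lambda$, a task
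in $Y$, and an object $S\in\sS$. Then the task is solved by a
monomorphism $Y\to W$ such that \par
\textup{(a)} $W$ is $\sS$-flat and has size at most $\lambda$; \par
\textup{(b)} $W/Y$ is tame and contains a copy of $h_S$; \par
\textup{(c)} if $\eps=0$, then $W/Y$ is cellular; \par
\textup{(d)} if $\sS$ has at most $\lambda$ morphisms, then $W$ is exact.
\end{prop}

\begin{proof}
We first describe the bookkeeping. To a $0$-good object $Z$ of size at
most $\lambda$ we assign a set $\mathcal T(Z)$ of at most $\lambda$ tasks.
By Lemma~\ref{good-lemma}(a), there is a family of at most $\lambda$
morphisms $h_{X_j}\to Z$, with $X_j$ finitely generated, such that every
morphism from a representable object to $Z$ factors through one of them.
For each $j$ choose an epimorphism $S_j\to X_j$ with $S_j\in\sS$, and put
this task in $\mathcal T(Z)$. In the situation of~(d), also include all
the $\sS$-tasks in~$Z$. There are at most $\lambda$ of them, since
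$\Hom(X_j,S')\subset\Hom(S_j,S')$ for $S'\in\sS$.

We will construct $W$ as the direct limit of a continuous system
$(W_\alpha)_{\alpha<\lambda}$ of $0$-good objects of size at most
$\lambda$. At each step, $W_\alpha\to W_{\alpha+1}$ can be made to solve
one task in $W_\alpha$ of our choice. The given task in $Y$ will come from
some $W_\alpha$, and we add it to $\mathcal T(W_\alpha)$. Fix a
surjection $\lambda\to\lambda\times\lambda$,
$\alpha\mapsto(\beta,\gamma)$, with $\beta\le\alpha$. At step $\alpha$,
solve the image of the $\gamma$-th task of $\mathcal T(W_\beta)$. Then
all the listed tasks are solved in~$W$. This gives~(a), and also~(d) by
Lemma~\ref{exact-lemma}(b). It remains to construct the system, which we
do by induction on~$m$.

Let $m=0$, so that $\lambda\le\aleph_1$. Put $W_0=Y\oplus h_S$ and apply
Lemma~\ref{one-task} at the successor steps. All the ordinals
$\alpha<\lambda$ are countable, so $W_\alpha/Y$ stays tame of countable
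size. The objects $W_\alpha$ are $0$-good by Lemma~\ref{good-lemma}.
Properties (b) and~(c) follow from Lemma~\ref{closure-lemma}.

Let $m\ge1$ and $\lambda=\mu^+$. By Lemma~\ref{good-lemma}(c),
$Y=\varinjlim_{\alpha<\lambda}Y_\alpha$, where $Y_0=0$ and the $Y_\alpha$
are $(m+1)$-good of size at most~$\mu$. We construct compatible
monomorphisms $Y_\alpha\to W_\alpha$ with $W_\alpha$ $\sS$-flat of size at
most~$\mu$. Put $W_0=h_S$, and take direct limits at the limit steps. At
a successor step, form the pushout $Z_\alpha$:
$$
 0\rarrow Y_\alpha\rarrow W_\alpha\oplus Y_{\alpha+1}\rarrow Z_\alpha
 \rarrow0.
$$
The object $W_\alpha$ is $n$-good and $m\le n$. So $Z_\alpha$ is $m$-good
by Lemma~\ref{good-lemma}(b). Apply the induction hypothesis to
$Z_\alpha$ and the image of the scheduled task, obtaining
$Z_\alpha\subset W_{\alpha+1}$. There is an exact sequence
$$
 0\rarrow W_\alpha/Y_\alpha\rarrow W_{\alpha+1}/Y_{\alpha+1}
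 \rarrow W_{\alpha+1}/Z_\alpha\rarrow0.
$$
Thus $W/Y$ is a transfinite extension of $h_S$ and the objects
$W_{\alpha+1}/Z_\alpha$. These are tame, and they are cellular if
$\eps=0$. This proves (b) and~(c).
\end{proof}

\begin{thm} \label{positive-theorem}
Let $\sA$ be a Grothendieck category locally of type $\FP_n$. \par
\textup{(a)} If $\sA$ has weight at most $\aleph_n$, then
$\sA\simeq\Discr\fR$ for a topological ring $\fR$ whose contramodule
forgetful functor is fully faithful. \par
\textup{(b)} If $\sA$ has weight at most $\aleph_{n+1}$, then it has a
fiber functor.
\end{thm}

\begin{proof}
Take $\eps=0$ in~(a) and $\eps=1$ in~(b). Choose $\sS$ with at most
$\lambda=\aleph_{n+\eps}$ morphisms. Proposition~\ref{induction} with
$m=n$ and $Y=0$ gives, for each $S\in\sS$, a tame exact object
$W_S\supset h_S$ of size at most $\lambda$. It is cellular in case~(a).
Put $W=(\bigoplus_SW_S)^{(\lambda)}$, and apply
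Lemma~\ref{exact-lemma}(b) and Propositions~\ref{reconstruction}
and~\ref{contra-ff}.
\end{proof}

\section{Cocycles on the Poset of Finite Subsets} \label{cocycle-secn}

Fix an integer $n\ge0$, a number $\eps\in\{0,1\}$, and a countable
field~$k$. Put $d=n+1+\eps$. Let $\Lambda$ be a set of cardinality
$\aleph_d$, and let $\Sigma$ be the poset of its finite subsets. The
letter $s$ will always denote a subset of $\Lambda$ with $d+1$ elements.
We use the following theorem of Kuratowski~\cite{Kur}.

\begin{thm} \label{kuratowski}
Let $\Lambda'$ be a set of cardinality at least $\aleph_d$, and let $\Psi$
assign a finite subset of $\Lambda'$ to every $d$-element subset
of~$\Lambda'$. Then there is a $(d+1)$-element subset $s\subset\Lambda'$
such that $\alpha\notin\Psi(s\setminus\{\alpha\})$ for all $\alpha\in s$.
\end{thm}

A \emph{system} $M$ on a subposet $\Pi\subset\Sigma$ is an inverse system,
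with transition maps $M_\tau\to M_\sigma$ for $\sigma\subset\tau$. The
groups $H^q(\Pi,M)=\varprojlim^qM$ are computed by the usual complex
$$
 C^q(\Pi,M)=\prod\nolimits_{\sigma_0\subsetneq\dots\subsetneq\sigma_q}
 M_{\sigma_0}.
$$
Cochains are taken to be zero on chains with repetitions. Let
$C_s^\bullet(\Pi,M)$ be the subcomplex of cochains vanishing on all chains
with $s\not\subset\sigma_q$, and let $H^*_s(\Pi,M)$ be its cohomology.
Both complexes are exact functors of~$M$. Given cochains
$a^s\in C^q_s(\Pi,M^s)$ for all $s$, the sum $\sum_sa^s$ is finite on each
chain. So it is a cochain with values in $\bigoplus_sM^s$.

\begin{constr}
For $\sigma\in\Sigma$, put
$$
 P_\sigma=k[t_{\alpha,i}\mid\alpha\in\sigma,\ 1\le i\le n].
$$
These rings form a system $P$, whose transition maps send the extra
variables to zero. Let $f_i^s\in P_\sigma$ be the sum of the
$t_{\alpha,i}$ over $\alpha\in s\cap\sigma$. If $\sigma$ meets $s$, then
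$f^s_1,\dots,f^s_n$ is a regular sequence. Otherwise all the $f_i^s$ are
zero.

Let $P^s$ be the quotient system of $P$ which equals $P_\sigma$ when
$\sigma$ meets $s$ and is zero otherwise. Let $k^s\subset P^s$ be the
subsystem of constants. For $1\le p\le n$, put
$$
 K^{s,p}_\sigma=\bigoplus\nolimits_{i_1<\dots<i_p}
 P_\sigma[(f^s_{i_1}\dotsm f^s_{i_p})^{-1}].
$$
The \v Cech complex gives an exact sequence of systems of $P$-modules
\begin{equation} \label{cech}
 0\rarrow P^s\rarrow K^{s,1}\rarrow\dotsb\rarrow K^{s,n}\rarrow J^s
 \rarrow0,
\end{equation}
which defines~$J^s$. So $J^s_\sigma$ is a top local cohomology module if
$\sigma$ meets $s$, and zero otherwise. For $n=0$ we put $J^s=P^s$.
Finally, let $J=\bigoplus_sJ^s$. Its transition maps are surjective.
\end{constr}

Let $Q_s$ be the poset of all subsets of~$s$. The chains of nonempty
subsets of $s$ form the barycentric subdivision of a $d$-simplex, and
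those not ending in $s$ form its boundary. Hence $H^d_s(Q_s,k^s)=k$. Fix
a cocycle $\gamma^s\in C_s^d(Q_s,k^s)$ representing a generator.

\begin{lem} \label{local-lemma}
The iterated connecting map
$H^{1+\eps}_s(Q_s,J^s)\rarrow H^d_s(Q_s,P^s)$ of the
sequence~\eqref{cech} is an isomorphism.
\end{lem}

\begin{proof}
It suffices to show that $H^q_s(Q_s,K^{s,p})=0$ for $q>0$. On $Q_s$, the
system of vector spaces $P$ is a direct sum indexed by the monomials
in~$P_s$. If $w\subset s$ is the set of indices $\alpha$ occurring in a
monomial, then the corresponding summand is $k$ on the interval $[w,s]$
and zero elsewhere. Its cohomology $H_s^*$ is that of the nerve of
$[w,s]$ relative to the nerve of $[w,s)$. For $w\ne s$ both nerves are
cones, and for $w=s$ there is only~$H^0_s$. Thus $H^q_s(Q_s,P)=0$ for
$q>0$. As $Q_s$ is finite, $C_s^\bullet(Q_s,K^{s,p})$ is a direct sum of
localizations of the complex of $P_s$-modules $C_s^\bullet(Q_s,P)$.
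\end{proof}

\begin{constr} \label{cocycle}
Choose a cocycle $c^s\in C_s^{1+\eps}(Q_s,J^s)$ corresponding to
$\gamma^s$ under Lemma~\ref{local-lemma}. Pull back $c^s$ and $\gamma^s$
to $\Sigma$ along the map $\sigma\mapsto\sigma\cap s$, using the
inclusions $P_{\sigma\cap s}\subset P_\sigma$ on the coefficients. This
pullback is compatible with~\eqref{cech} and takes values in the
complexes $C^\bullet_s(\Sigma,{-})$. So we obtain cocycles
$$
 c=\sum\nolimits_sc^s\in C^{1+\eps}(\Sigma,J), \qquad
 \gamma=\sum\nolimits_s\gamma^s\in
 C^d\Bigl(\Sigma,\bigoplus\nolimits_sP^s\Bigr).
$$
The intermediate cochains computing the connecting maps can be pulled
back and summed in the same way. Hence the iterated connecting map of the
direct sum of the sequences~\eqref{cech} takes the class of $c$ to the
class of~$\gamma$.
\end{constr}

Fix $\rho\in\Sigma$, and put $\Pi=\{\sigma\in\Sigma\mid\rho\subset\sigma\}$.
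Let $\sM$ be the abelian category of systems of $P$-modules on~$\Pi$. For
each $\tau\in\Pi$, the system equal to $P_\sigma$ for $\sigma\subset\tau$
and zero elsewhere is projective, and these systems generate~$\sM$. The
bar resolution shows that $H^q(\Pi,M)=\Ext^q_\sM(P,M)$.

Call $F\in\sM$ \emph{flat Cartesian} if every $F_\sigma$ is a flat
$P_\sigma$-module and all the maps $F_\tau\ot_{P_\tau}P_\sigma\to F_\sigma$
are bijective. The termwise tensor product $F\ot{-}$ over $P$ is then
exact. So a cocycle $a\in C^q(\Pi,M)$ defines a class
$F\ot a\in\Ext^q_\sM(F,F\ot M)$, compatibly with the connecting maps.

\begin{prop} \label{obstruction}
Let $F\in\sM$ be flat Cartesian, and let $\theta$ be an endomorphism
of~$F$. Assume that $F\ot c=\theta^*\eta$ for some
$\eta\in\Ext^{1+\eps}_\sM(F,F\ot J)$. Then the map
$\theta_\rho\colon F_\rho\to F_\rho$ is injective.
\end{prop}

\begin{proof}
Put $T=\bigoplus_sP_\rho\ot_kk^s$, where $s$ ranges over the
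$(d+1)$-element subsets of $\Lambda\setminus\rho$. The maps
$P_\sigma\to P_\rho$ make $T$ a quotient of $\bigoplus_sP^s$ in~$\sM$.
Denote the image of $\gamma$ in $C^d(\Pi,T)$ by~$\bar\gamma$. By
Construction~\ref{cocycle}, the class $F\ot\bar\gamma$ lies in the image
of $\theta^*$ on $\Ext^d_\sM(F,F\ot T)$.

Let $\sM_\rho\subset\sM$ be the subcategory of systems of
$P_\rho$-modules. Its inclusion is exact, with the left adjoint
${-}\ot_PP_\rho$. Since $F$ is flat Cartesian, this adjoint takes a
projective resolution of $F$ to a projective resolution of the constant
system~$F_\rho$. Hence any $x\in F_\rho$ defines maps
$$
 x^*\colon\Ext^q_\sM(F,N)=\Ext^q_{\sM_\rho}(F_\rho,N)\rarrow
 \Ext^q_{\sM_\rho}(P_\rho,N)=H^q(\Pi,N)
$$
for $N\in\sM_\rho$. We have $x^*(F\ot a)=x\ot a$ for all
$a\in H^q(\Pi,N)$. Indeed, both sides are morphisms from the universal
$\delta$-functor $H^*(\Pi,{-})$ on $\sM_\rho$, and they agree in degree
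zero.

Now let $\theta_\rho(x)=0$. Then $x^*\theta^*=0$, so $x\ot\bar\gamma$ is a
coboundary:
$$
 x\ot\bar\gamma=\delta b, \qquad
 b=(b^s)_s\in C^{d-1}\Bigl(\Pi,\bigoplus\nolimits_sF_\rho\ot_kk^s\Bigr).
$$
For a $d$-element subset $v\subset\Lambda\setminus\rho$, let $\Psi(v)$ be
the union of all $s$ such that $b^s$ is nonzero on some chain in the
interval $[\rho,\rho\cup v]$. This set is finite, because the interval is
finite and $b$ takes values in a direct sum. Choose $s$ as in
Theorem~\ref{kuratowski}. Then $b^s$ vanishes on all chains in
$[\rho,\rho\cup s]\simeq Q_s$ that do not end in $\rho\cup s$. So
$x\ot\gamma^s$ is a coboundary in $C^\bullet_s(Q_s,F_\rho\ot_kk^s)$. Its
class in $H^d_s(Q_s,F_\rho\ot_kk^s)=F_\rho$ is~$x$. Thus $x=0$.
\end{proof}

\section{Two Families of Counterexamples} \label{counterexample-secn}

We keep the notation of Section~\ref{cocycle-secn}.

\begin{constr}
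We define $P_\sigma$-algebras $R_\sigma$, surjective ring maps
$p_{\sigma\tau}\colon R_\tau\to R_\sigma$ for $\sigma\subset\tau$, and
central units $e_{\rho\sigma\tau}\in R_\rho$ for
$\rho\subset\sigma\subset\tau$.

If $\eps=0$, let $R_\sigma=P_\sigma[z]\oplus J_\sigma[z',z'']$. The second
summand is an ideal of square zero, on which $z$ acts by $z'$ from the
left and by $z''$ from the right. The map $p_{\sigma\tau}$ is given by the
transition maps of $P$ and $J$ together with the rule
$$
 p_{\sigma\tau}(z)=z+c_{\sigma\tau}.
$$
Since $c$ is a $1$-cocycle, $p_{\rho\sigma}p_{\sigma\tau}=p_{\rho\tau}$.
Put $e_{\rho\sigma\tau}=1$.

If $\eps=1$, let $R_\sigma=P_\sigma\oplus J_\sigma$ be the commutative
ring with $J_\sigma^2=0$. The maps $p_{\sigma\tau}$ are given by the
transition maps of $P$ and $J$. Put
$$
 e_{\rho\sigma\tau}=1+c_{\rho\sigma\tau}.
$$

In both cases, let $\sE$ be the preadditive category with the set of
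objects $\Sigma$, in which $\Hom_\sE(\sigma,\tau)=R_\sigma$ for
$\sigma\subset\tau$ and the other Hom groups are zero. The composition of
$a\colon\rho\to\sigma$ and $b\colon\sigma\to\tau$ is
$e_{\rho\sigma\tau}\,p_{\rho\sigma}(b)\,a$. It is associative by the
cocycle condition. Let $u_{\tau\sigma}\colon\sigma\to\tau$ be the morphism
given by $1\in R_\sigma$.

Call a left $\sE$-module $M$ \emph{negligible} if each element of each
$M(\sigma)$ is annihilated by $u_{\tau\sigma}$ for some $\tau$, and hence
for all larger ones. The negligible modules form a localizing subcategory
of $\sE\Modl$. We denote the quotient Grothendieck category by
$\sA_{n,\eps}$, and the quotient functor by~$q$.
\end{constr}

The objects $G_\sigma=q(\Hom_\sE(\sigma,{-}))$ are nonzero and generate
$\sA_{n,\eps}$. The functors
$$
 i_\sigma\colon R_\sigma\Modl\rarrow\sA_{n,\eps}, \qquad
 i_\sigma(N)=q(\Hom_\sE(\sigma,{-})\ot_{R_\sigma}N),
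$$
are exact and preserve coproducts. Precomposition with $u_{\tau\sigma}$
gives morphisms $g_{\sigma\tau}\colon G_\tau\to G_\sigma$ satisfying
$g_{\rho\sigma}g_{\sigma\tau}=e_{\rho\sigma\tau}g_{\rho\tau}$. It also
gives a morphism $i_\tau(N)\to i_\sigma(N)$ for each $R_\sigma$-module~$N$.
This is an isomorphism, since the underlying map of $\sE$-modules is
bijective at all the objects containing~$\tau$. Consequently,
$g_{\sigma\tau}$ is an epimorphism with the kernel
$i_\tau(\ker p_{\sigma\tau})$.

\begin{lem} \label{koszul}
For $n\ge1$, the left $R_\tau$-module $\ker p_{\sigma\tau}$ is of type
$\FP_{n-1}$.
\end{lem}

\begin{proof}
Consider the Koszul complex of $R_\tau$ on the central elements
$t_{\alpha,i}$ with $\alpha\in\tau\setminus\sigma$. It consists of finitely
generated free modules and computes $\Tor_*^{P_\tau}(P_\sigma,R_\tau)$. It
suffices to show that its homology is $R_\sigma$ in degree $0$ and zero in
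degrees $0<i<n$. For this we need the same assertion with $J^s$ in place
of $R$, and we may assume that $\tau$ meets~$s$.

Then~\eqref{cech} is a flat resolution of $J^s_\tau$, with $P_\tau$ in
homological degree~$n$. Tensor it with~$P_\sigma$. If $\sigma$ meets $s$,
we obtain the corresponding resolution of~$J^s_\sigma$. Otherwise
$J^s_\sigma=0$ and all the localizations become zero, so only $P_\sigma$
in degree $n$ is left.
\end{proof}

\begin{prop}
The category $\sA_{n,\eps}$ is locally of type $\FP_n$ and has weight at
most $\aleph_{n+1+\eps}$.
\end{prop}

\begin{proof}
A submodule of $\Hom_\sE(\sigma,{-})$ has a negligible quotient if and
only if it contains some $u_{\tau\sigma}$. This has three consequences.

First, $G_\sigma$ is finitely generated. Indeed, a directed family of
subobjects with union $G_\sigma$ lifts to a directed family of
submodules, and one of these contains some $u_{\tau\sigma}$.

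Second, for every epimorphism $B\to G_\sigma$, some $g_{\sigma\tau}$
factors through~$B$. Indeed, up to isomorphism, the epimorphism comes from
a module map to $\Hom_\sE(\sigma,{-})$ with negligible cokernel.

Third, any morphism $G_\sigma\to G_{\sigma'}$ is represented by a module
map from a submodule containing some $u_{\tau\sigma}$ to a quotient of
$\Hom_\sE(\sigma',{-})$. So its composition with the epimorphism
$g_{\sigma\tau}$ comes from a morphism of~$\sE$. As $\sE$ has $\aleph_d$
morphisms, this bounds the weight.

We show by induction on $m\le n$ that all the $G_\sigma$ are of type
$\FP_m$. Let $m\ge1$. By the induction hypothesis and
Lemma~\ref{fp-lemma}(b), the functors $i_\tau$ take modules of type
$\FP_{m-1}$ to objects of type $\FP_{m-1}$. Let $(M_j)$ be a null system
and $\xi\in\Ext^m(G_\sigma,M_j)$. Like any Yoneda class of positive
degree, $\xi$ is annihilated by an epimorphism onto $G_\sigma$, and hence
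by some $g_{\sigma\tau}$. So it comes from
$\Ext^{m-1}(i_\tau(\ker p_{\sigma\tau}),M_j)$. By Lemma~\ref{koszul}, it
vanishes in the direct limit.
\end{proof}

\begin{thm} \label{negative-theorem}
\textup{(a)} The category $\sA_{n,0}$ is not equivalent to $\Discr\fR$ for
any topological ring~$\fR$. \par
\textup{(b)} Every exact, coproduct-preserving functor
$\sA_{n,1}\rarrow\Ab$ is zero.
\end{thm}

Both proofs start in the same way. Let $\omega\colon\sA_{n,\eps}\to\Ab$ be
exact and coproduct-preserving, and put
$\widetilde F_\sigma=\omega(G_\sigma)$. By the Eilenberg--Watts theorem,
$\omega i_\sigma\simeq\widetilde F_\sigma\ot_{R_\sigma}{-}$. So
$\widetilde F_\sigma$ is a flat right $R_\sigma$-module. The maps
$\pi_{\sigma\tau}=\omega(g_{\sigma\tau})$ are semilinear over
$p_{\sigma\tau}$, induce isomorphisms
$\widetilde F_\tau\ot_{R_\tau}R_\sigma\simeq\widetilde F_\sigma$, and
satisfy
\begin{equation} \label{twist}
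 \pi_{\rho\sigma}\pi_{\sigma\tau}=e_{\rho\sigma\tau}\pi_{\rho\tau}.
\end{equation}
Let $F_\sigma$ be the reduction of $\widetilde F_\sigma$ modulo the
square-zero ideal in the definition of~$R_\sigma$. Then $F$ is a flat
Cartesian system of $P$-modules.

\begin{proof}[Proof of part~\textup{(a)}]
Suppose that $\sA_{n,0}\simeq\Discr\fR$, and let $\omega$ be the forgetful
functor. We have $R_\varnothing=k[z]$. The object $G_\varnothing$ is
nonzero and finitely generated, so the same holds for the $\fR$-module
$\omega(G_\varnothing)$. Let $x_1,\dots,x_l$ generate it, and write
$x_iz=\sum_jx_jr_{ji}$ with $r_{ji}\in\fR$. The matrix $(r_{ji})$ defines
a natural endomorphism $\phi$ of the functor $\omega^{\oplus l}$.
Replacing $\omega$ by $\omega^{\oplus l}$, we obtain an element
$$
 0\ne x\in F_\varnothing \qquad\text{with}\qquad xz=\phi(x).
$$

By naturality, $\phi$ is $R_\sigma$-linear on $\widetilde F_\sigma$ and
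commutes with the maps $\pi_{\sigma\tau}$. Put $\theta(y)=yz-\phi(y)$.
This operator induces an endomorphism of the system~$F$. By flatness, the
kernel of $\widetilde F_\sigma\to F_\sigma$ is
$$
 N_\sigma=F_\sigma\ot_{P_\sigma[z]}J_\sigma[z',z'']
 =(F_\sigma\ot_{P_\sigma}J_\sigma)[z''],
$$
and $\theta$ acts on it as $z''-\phi\ot1$. Hence the inclusion of the
constant polynomials identifies $F_\sigma\ot J_\sigma$ with
$N_\sigma/\theta(N_\sigma)$. The modules
$E_\sigma=\widetilde F_\sigma/\theta(N_\sigma)$ therefore form an extension
of systems of $P$-modules
$$
 0\rarrow F\ot J\rarrow E\rarrow F\rarrow0.
$$
The operator $\theta$ induces $P_\sigma$-linear maps
$\hat\theta_\sigma\colon F_\sigma\to E_\sigma$ lifting
$\theta_\sigma\colon F_\sigma\to F_\sigma$. Since
$p_{\sigma\tau}(z)=z+c_{\sigma\tau}$, we have
$$
 \pi_{\sigma\tau}\hat\theta_\tau(y)-\hat\theta_\sigma\pi_{\sigma\tau}(y)
 =\pi_{\sigma\tau}(y)\ot c_{\sigma\tau}, \qquad y\in F_\tau.
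$$
So the maps $\hat\theta_\sigma$ split the pullback of $E$ along $\theta$
termwise, with the cocycle $1\ot c$. In other words,
$\theta^*[E]=\pm F\ot c$. By Proposition~\ref{obstruction} with
$\rho=\varnothing$, the map $\theta_\varnothing$ is injective. But it
annihilates~$x$, a contradiction.
\end{proof}

\begin{proof}[Proof of part~\textup{(b)}]
Fix $\rho\in\Sigma$ and work in the corresponding category~$\sM$. Embed $J$
into an injective object $I\in\sM$. Then $c=\delta b$ for a cochain
$b\in C^1(\Pi,I)$. The image $\bar b$ of $b$ in $C^1(\Pi,I/J)$ is a
cocycle, and the connecting map takes its class to the class of~$c$.

Regard $P_\sigma\oplus I_\sigma$ as an $R_\sigma$-algebra with
$I_\sigma^2=0$, and put
$E_\sigma=\widetilde F_\sigma\ot_{R_\sigma}(P_\sigma\oplus I_\sigma)$. The
maps $\pi_{\sigma\tau}$ extend to these modules. By~\eqref{twist} and the
equation $c=\delta b$, the corrected maps
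$(1-b_{\sigma\tau})\pi_{\sigma\tau}$ compose strictly. By flatness, we
obtain an extension in~$\sM$,
$$
 0\rarrow F\ot I\rarrow E\rarrow F\rarrow0.
$$
Its quotient by $F\ot J$ is $F\ot(P\oplus I/J)$, with the transition maps
multiplied by $1-\bar b_{\sigma\tau}$. This quotient has the class
$\pm F\ot\bar b$. So $F\ot\bar b$ lifts to $\Ext^1_\sM(F,F\ot I)$, and its
image $F\ot c$ under the connecting map is zero.

Proposition~\ref{obstruction} with $\theta=0$ now gives $F_\rho=0$. As
$J_\rho^2=0$, it follows that $\omega(G_\rho)=\widetilde F_\rho=0$. This
holds for all $\rho$, and the $G_\rho$ are generators. Hence $\omega=0$.
\end{proof}

Combining Theorems~\ref{fp-infinity-theorem}, \ref{positive-theorem},
and~\ref{negative-theorem}, we obtain the main result.

\begin{thm} \label{main-theorem}
Let $0\le n\le\infty$, and let $\kappa$ be an infinite cardinal. Consider
the Grothendieck categories locally of type $\FP_n$ and of weight at
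most~$\kappa$. \par
\textup{(a)} All of them are equivalent to categories of discrete modules
over topological rings if and only if $n=\infty$ or $\kappa\le\aleph_n$.
In this case, the rings can be chosen so that the contramodule forgetful
functors are fully faithful. \par
\textup{(b)} All of them have fiber functors if and only if $n=\infty$ or
$\kappa\le\aleph_{n+1}$. Otherwise, one of them is nonzero and has no
nonzero exact, coproduct-preserving functor to abelian groups. \qed
\end{thm}

\begin{qst}
In Theorem~\ref{positive-theorem}(a), can the ring $\fR$ be chosen so that
$\Discr\fR$ is closed under extensions in $\Modr\fR$? Our proof of this
property uses the sequence~\eqref{coresolution}, which we have constructed
only for $n=\infty$.
\end{qst}

\end{document}
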